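# A Short Proof of the Performance Guarantees of Dynamic Compression-Transmission in Energy-Harvesting Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor that runs on harvested energy has to share it between compressing measurements and forwarding data. For multihop networks with correlated sources, Tapparello, Simeone and Rossi designed an online policy with a parameter $V$. Their main theorem says that queues and batteries of size $O(V)$ suffice, that no battery is overdrawn, and that the distortion cost is within $B/V$ of the optimum. Its proof uses optimal stationary policies, Carathéodory's theorem and strong Lagrange duality.

In this paper, the theorem is proved without these tools, and with a smaller constant than $B$. The bounds on queues and batteries come from one exchange between a rate and a distortion. The bound on the cost comes from two telescoping sums. The printed statement needs three corrections, and counterexamples show that it is false without each of them.

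## I. Introduction

Energy harvesting allows a sensor network to operate without battery replacement, but it couples decisions over time, since energy spent now is unavailable later. Distributed source coding also couples them across sensors, since a node can lower its rate when a correlated node raises its own. The policy of Tapparello, Simeone and Rossi [1] handles both couplings without knowing the distribution of the channels or of the harvested energy. The main theorem of [1], stated in its Section V, quantifies the performance of this policy.

### A. Contributions

We give a short, self-contained proof of that theorem, based on three observations.

1. *The source coding constraints need no multipliers.* If a node with a long queue or a low battery acquires data, then lowering its rate and raising at most one distortion improves the decision. This replaces the analysis in [1] of the multipliers of $2^N-1$ constraints.
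2. *The optimal policy need not be characterized.* With the weights held fixed, the per-slot objective telescopes along any feasible policy. This replaces the reduction to stationary policies, Carathéodory's theorem and the dual program.
3. *The policy is an exact minimizer.* The unfilled part of a battery is an ordinary queue, and the offset in the link weights cancels the quadratic terms due to transmission. No separate estimate of the loss from approximate minimization is needed.

The whole proof is in Appendices A–C and invokes no result of [1] or of Lyapunov optimization theory. The three corrections to the statement concern two constants and the position of a limit superior. The argument of [1] needs them as well (Remark V.2).

### B. Prior Work

We first discuss energy-harvesting networks. The closest work besides [1] is that of Huang and Neely [2], which has no source coding and on which [1] builds. We keep from [2] the induction on the backlogs, the device of switching off one link, and the evaluation of a dual function at the current queue sizes. Calvo-Fullana et al. [3] identify the unfilled part of a battery with a multiplier that evolves as a queue, and we use this viewpoint. An extension of the model to grid power and network coding, also based on Lagrange duality, appears in [4].

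We next turn to the drift-plus-penalty method [5], [6], from which we take the quadratic drift inequality. The simplest analysis known to us is that of Neely [7]. It compares the policy with an optimal point in the closure of the set of achievable one-slot expectations, and refers to [6] for the fact that this point gives the optimal cost. Our lower bound is a weak duality argument. It starts from the observation, also used in [7], that each slot of any policy yields an achievable expectation, but it needs neither the set nor its optimal point.

Finally, the submodularity of entropy is classical [8], as is the fact that the tight sets of a polymatroid are closed under intersection [9]. Our exchange argument applies these facts to the rate-distortion step of the policy.

### C. Paper organization

Section II recalls the model, Section III gives the lower bound, and Section IV describes the policy. Section V states the theorem and compares it with the printed version. Section VI contains the counterexamples, and Section VII concludes. The proofs are in the appendices.

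## II. System Model

The network has sensors $\mathcal N=\{1,\dots,N\}$, a sink $0$, and a set $\mathcal L$ of directed links, each starting at a sensor. Every node has at most $l_{\max}$ outgoing and at most $l_{\max}$ incoming links. For a quantity $x_{n,m}$ defined on links, $x_{n,*}$ and $x_{*,n}$ are its sums over the links leaving and entering $n$. We write $[x]^+=\max\{x,0\}$.

The channel, source and harvesting states in slot $t=0,1,\dots$ form a triple $\omega(t)=(\mathbf S(t),\mathbf O(t),\mathbf H(t))$. These triples are i.i.d. and take finitely many values.

### A. Transmission Model

Link $(n,m)$ is given power $P_{n,m}(t)\ge0$, subject to $P_n(t):=P_{n,*}(t)\le P_{\max}$. Its rate is $\mu_{n,m}(t)=C_{n,m}(\mathbf P(t),\mathbf S(t))\in[0,\mu_{\max}]$. The function $C_{n,m}$ is continuous in the powers and has the following properties.

*Property 1:* $C_{n,m}(\mathbf p,\mathbf s)\le\xi p_{n,m}$ for a constant $\xi>0$.

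*Property 2:* Setting the power of one link to zero does not lower the rate of any other link.

### B. Compression and Distortion Model

Sensor $n$ chooses a rate $R_n(t)\in[0,R_{\max}]$ and a distortion $D_n(t)\in[D_{\min},D_{\max}]$, where $0<D_{\min}<D_{\max}$. These must satisfy

$$\sum_{n\in\mathcal X}\big[R_n(t)+\log(2\pi e\,D_n(t))\big]\ \ge\ g(\mathcal X,\mathbf O(t))\quad\text{for all }\mathcal X\subseteq\mathcal N. \tag{1}$$

Here $g(\mathcal X,\mathbf o)$ is the differential entropy of the sources in $\mathcal X$ given the other sources, assumed finite. Because conditioning does not increase entropy,

$$g(\mathcal X\cup\mathcal Y,\mathbf o)+g(\mathcal X\cap\mathcal Y,\mathbf o)\ \ge\ g(\mathcal X,\mathbf o)+g(\mathcal Y,\mathbf o). \tag{2}$$

The log-determinant formula used in [1] differs from the Gaussian entropy by a multiple of $|\mathcal X|$, so it also satisfies (2). We assume that the network is allowed to stay idle, meaning that zero rates and maximal distortions satisfy (1):

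$$g(\mathcal X,\mathbf o)\le|\mathcal X|\log(2\pi e\,D_{\max})\quad\text{for all }\mathcal X,\mathbf o. \tag{3}$$

### C. Energy Model

Compression at rate $R_n$ consumes energy $\alpha_nR_n$, with $\alpha_n>0$. Sensor $n$ stores an amount $\widetilde H_n(t)\in[0,H_n(t)]$ of the harvestable energy $H_n(t)\le H_{\max}$. Its battery starts at a given level $E_n(0)\ge0$ and evolves as

$$E_n(t+1)=E_n(t)-P_n(t)-\alpha_nR_n(t)+\widetilde H_n(t). \tag{4}$$

The energy availability constraint is

$$P_n(t)+\alpha_nR_n(t)\le E_n(t). \tag{5}$$

### D. Queueing Dynamics

The data queues satisfy $U_n(0)=0$, $U_n(t)\ge0$ and

$$U_n(t+1)\le[U_n(t)-\mu_{n,*}(t)]^++\mu_{*,n}(t)+R_n(t). \tag{6}$$

At the sink, $U_0(t)=0$. The inequality in (6) allows a link to carry less than its rate, but it is not meant to allow data to be discarded. Thus, if $x_{n,m}(t)\in[0,\mu_{n,m}(t)]$ is the amount actually carried,

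$$U_n(t+1)\ge U_n(t)+R_n(t)+x_{*,n}(t)-x_{n,*}(t). \tag{7}$$

Equality in (6) is the special case in which (7) holds with $x=\mu$.

The model of [1] has $R_n(t)/b$ in (6), for a bandwidth ratio $b$, while its policy and proof are written for $b=1$. We also take $b=1$. The general case reduces to this one on dividing $R_n$, $R_{\max}$, $g$ and $\log$ by $b$ and multiplying $\alpha_n$ by $b$, since our proof works for logarithms to any base larger than one.

### E. Optimization Problem

A policy $\pi$ chooses rates, distortions, powers and stored energies as functions of the present and past states. It is *feasible* if it satisfies (1), (5) and

$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\sum_{n\in\mathcal N}\mathbb E[U_n(t)]<\infty. \tag{8}$$

Sensor $n$ has a convex, non-decreasing cost function $f_n$ on $[D_{\min},D_{\max}]$. Define

$$\bar F_n^\pi(T)=\frac1T\sum_{t<T}\mathbb E[f_n(D_n(t))],\qquad \bar F^\pi(T)=\sum_n\bar F_n^\pi(T),\qquad F_0^\pi=\sum_n\limsup_{T\to\infty}\bar F_n^\pi(T).$$

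The optimal cost $F_0^*$ is the infimum of $F_0^\pi$ over feasible policies. The idle policy is feasible by (3).

As in [1], we take the constants

$$\gamma_n=\sup_{D_{\min}\le d<D_{\max}}\frac{f_n(D_{\max})-f_n(d)}{\log(D_{\max}/d)}$$

to be finite, and we put $\gamma=\max_n\gamma_n$. Being convex and non-decreasing in $d$, the cost $f_n(d)$ is convex in $\log d$. Its chord slopes in that variable are therefore at most $\gamma_n$:

$$0\le f_n(d')-f_n(d)\le\gamma_n\log(d'/d)\quad\text{for }d\le d'. \tag{9}$$

## III. Lower Bound

Fix $V>0$, and let $M=l_{\max}\mu_{\max}$ and $\delta=M+R_{\max}$. An *action* in state $\omega=(\mathbf s,\mathbf o,\mathbf h)$ is a triple $a=(\mathbf r,\mathbf d,\mathbf p)$ of rates, distortions and powers that lie in their allowed ranges and satisfy (1). Actions are not required to satisfy (5).

For weights $\mathbf u,\mathbf z\in\mathbb R_+^N$, set $u_0=0$ and $w_{n,m}=[u_n-u_m-\delta]^+$, and define

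$$J(\mathbf u,\mathbf z;\omega,a)=\sum_{n\in\mathcal N}\big[Vf_n(d_n)+u_nr_n+z_n(p_n+\alpha_nr_n-h_n)\big]-\sum_{(n,m)\in\mathcal L}w_{n,m}C_{n,m}(\mathbf p,\mathbf s),$$

$$q(\mathbf u,\mathbf z)=\mathbb E\Big[\min_aJ(\mathbf u,\mathbf z;\omega(0),a)\Big].$$

The minimum exists because $J$ is continuous and the actions form a nonempty compact set.

**Theorem III.1.** *For all $\mathbf u,\mathbf z\in\mathbb R_+^N$, we have $q(\mathbf u,\mathbf z)\le VF_0^*+N\delta M$.*

*Proof:* See Appendix A.

## IV. Online Policy

We now recall the policy of [1]. Given battery targets $\theta_n\ge E_n(0)$, define the energy deficits and the link weights

$$Z_n(t)=\theta_n-E_n(t),\qquad W_{n,m}(t)=[U_n(t)-U_m(t)-\delta]^+.$$

*Algorithm:* Each slot consists of the following steps.

- *Energy Harvesting:* Store $\widetilde H_n(t)=\min\{Z_n(t),H_n(t)\}$.
- *Rate-Distortion Optimization:* Choose $\mathbf R(t)$ and $\mathbf D(t)$, subject to (1), to minimize
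$$\sum_n\big[(U_n(t)+\alpha_nZ_n(t))\,r_n+Vf_n(d_n)\big]. \tag{10}$$
- *Power Allocation:* Choose $\mathbf P(t)$ to maximize
$$\sum_{(n,m)\in\mathcal L}\big[W_{n,m}(t)\,C_{n,m}(\mathbf p,\mathbf S(t))-Z_n(t)\,p_{n,m}\big]. \tag{11}$$
- *Queues Update:* Apply (4) and (6).

By (4) and the harvesting rule, the deficit evolves as a queue:

$$Z_n(t+1)=[Z_n(t)-H_n(t)]^++P_n(t)+\alpha_nR_n(t). \tag{12}$$

In particular, $Z_n(t)\ge0$ at all times.

Ties are broken arbitrarily, except that links of weight zero are given no power. This is always possible, because by Property 2 switching off such a link does not decrease (11).

**Remark IV.1.** The function $J(\mathbf U(t),\mathbf Z(t);\omega(t),\cdot)$ equals (10) minus (11), up to a term that does not depend on the action. The policy therefore minimizes it exactly.

## V. Performance Analysis

Let $\beta_n=\min\{\alpha_n,1/\xi\}$.

**Theorem V.1.** *Let $\pi$ be the policy of Section IV with $\theta_n=\frac{\gamma}{\beta_n}V+\alpha_nR_{\max}+P_{\max}$, and let $0\le E_n(0)\le\theta_n$.*

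1. *For all $n$ and $t$,*
$$0\le E_n(t)\le\theta_n,\qquad 0\le U_n(t)\le\gamma V+R_{\max}.$$
2. *If $P_n(t)>0$ or $R_n(t)>0$, then $E_n(t)\ge\alpha_nR_{\max}+P_{\max}$. Hence (5) always holds.*
3. *For every $T\ge1$,*
$$\bar F^\pi(T)\le F_0^*+\frac{B_0}{V}+\frac{\sum_n\theta_n^2}{2VT},$$
*where*
$$B_0=N\Big(\frac{R_{\max}^2}{2}+\delta M\Big)+\frac12\sum_n\big[H_{\max}^2+(\alpha_nR_{\max}+P_{\max})^2\big].$$
*Consequently $\limsup_T\bar F^\pi(T)\le F_0^*+B_0/V$. If the averages $\bar F_n^\pi(T)$ converge, this reads $F_0^\pi\le F_0^*+B_0/V$.*

*Proof:* See Appendix B.

**Remark V.2 (comparison with [1]).** The constant of [1] is larger than ours. With its term in $\alpha_n$ summed over the nodes, it is

$$B=B_0+N\big[\mu_{\max}(\mu_{\max}+R_{\max})+H_{\max}^2/4\big].$$

The printed statement differs from Theorem V.1 in three further places. Section VI shows that it fails in each.

- It has $\gamma_n$ in place of $\gamma$. Its proof, however, applies the bound $\gamma_nV+R_{\max}$ to the neighbors of $n$ as well.
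- It has $\beta_n=\min\{\alpha_n,1\}$, although its last estimate on the powers requires $\xi\beta_n\le1$.
- It bounds $F_0^\pi$, a sum of limits superior, without assuming convergence. Its proof ends, as ours does, with the limit superior of the sum.

If the $\gamma_n$ are equal and Property 1 holds with $\xi=1$, parts 1 and 2 are exactly the printed ones.

The other conditions that we have spelled out are implicit in [1]. Part 2 with empty initial batteries forces (3), part 1 forces $E_n(0)\le\theta_n$, and $\theta_n$ is finite only if $\alpha_n>0$. Conservation of data is needed for the lower bound of [1], and the rule on links of weight zero is used in its backlog bound.

**Remark V.3 (node-dependent constants).** Suppose that $\gamma_m\le\gamma_n$ on every link $(m,n)$ between sensors. Suppose also that (3) is strengthened to $g(\mathcal X,\mathbf o)-g(\mathcal X\setminus\{n\},\mathbf o)\le\log(2\pi eD_{\max})$ for $n\in\mathcal X$. Then equality in (1) for a set containing $n$ gives $R_n+\log(D_n/D_{\max})\le0$, so one can take $m=n$ in Appendix C. The theorem and its proof then hold with $\gamma_n$ in place of $\gamma$ at node $n$.

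## VI. Counterexamples

This section justifies the three corrections and is not used in the proof. Both examples have two sensors, $l_{\max}=2$, $V=1$, natural logarithms and equality in (6).

The sources are independent, with $g(\mathcal X)=|\mathcal X|\log(2\pi e)$, $D_{\max}=1$, $D_{\min}=e^{-R_{\max}}$ and $f_n(d)=\gamma_nd$. Problem (10) then separates over the sensors and gives $D_n=e^{-R_n}$, with

$$R_n=R_{\max}\ \text{ if }\ U_n+\alpha_nZ_n\le\gamma_ne^{-R_{\max}},\qquad R_n=0\ \text{ if }\ U_n+\alpha_nZ_n\ge\gamma_n. \tag{13}$$

**Example 1 (the constants $\gamma$ and $\beta_n$).** Consider the line $1\to2\to0$ with $R_{\max}=P_{\max}=\alpha_n=1$ and $C_{n,m}=4p_{n,m}$, so that $\xi=\mu_{\max}=4$ and $\delta=9$. Sensor 1 has $\gamma_1=300$, starts with a full battery and has $H_1(t)=2$. Hence $Z_1\le2$. Sensor 2 has $E_2(0)=0$ and $H_2(t)=0$.

If sensor 2 never transmits, then $U_2$ eventually exceeds $98$. Suppose otherwise. In each slot with $U_1>108$, sensor 1 sends four units to sensor 2, so there are finitely many such slots. In every other slot it acquires one unit, by (13). Then $U_1+U_2$ tends to infinity while eventually staying at most $206$, a contradiction.

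- Let $\gamma_2=1$. The printed bound $U_2\le2$ would keep $W_{2,0}=0$, so sensor 2 would never transmit. The bound therefore fails.
- Let $\gamma_2=300$, so that the printed target is $\theta_2=302$. Part 2 would keep sensor 2 idle, with $Z_2=302$. But once $U_2>98$ we have $4W_{2,0}>356>Z_2$, and (11) makes it transmit from an empty battery.

**Example 2 (the limit superior).** Let $\epsilon=10^{-4}$ and $K=1000$. Both sensors start with full batteries and are linked only to the sink, with

$$C_{1,0}=S[p_1-p_2]^+,\qquad C_{2,0}=S[p_2-p_1]^+.$$

The channel is on ($S=1$) with probability $1/8$, and off ($S=0$) otherwise. Take $R_{\max}=P_{\max}=\mu_{\max}=\epsilon$, $H_n(t)=2\epsilon$, $\alpha_n=1/10$ and $\gamma_n=(K-\frac12)\epsilon$. Here $\xi=1$, so the printed targets $\theta_n$ agree with ours. Also $B<25\epsilon^2$.

In an on slot, an optimal choice in (11) is to serve, at full power, one sensor with the largest $W_{n,0}-Z_n$, provided this number is positive. Otherwise we use no power. The queues are then multiples of $\epsilon$, and $Z_n\le1.1\epsilon$ is the energy spent in the previous slot. By (13), a sensor acquires $\epsilon$ if $U_n\le(K-1)\epsilon$, and nothing if $U_n=K\epsilon$.

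Almost surely a run of $K$ off slots occurs, and it fills both queues to $K\epsilon$. From then on:

- exactly one sensor is served in each on slot;
- a sensor acquires data exactly when it was served in the previous slot, which lowers its cost from $\gamma$ by $\Delta=\gamma(1-e^{-\epsilon})\ge999\epsilon^2$;
- an on slot that follows two off slots produces a tie.

If ties always favor sensor 1, the system is a finite Markov chain, so the averages converge. This policy is feasible by Theorem V.1, and it shows that $F_0^*\le2\gamma-\Delta/8$.

Now alternate the favored sensor over epochs that grow so fast that the earlier ones occupy a vanishing fraction of the time. The unfavored sensor is served only when the current slot and one of the two preceding slots are on, which has probability at most $1/32$. Hence $\limsup_T\bar F_n^\pi(T)\ge\gamma-\Delta/32$ for both sensors, and

$$F_0^\pi-F_0^*\ge\Delta/16>62\epsilon^2>B/V.$$

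This example breaks ties in a time-dependent way, which the algorithm of [1] permits. We do not settle whether the convergence assumption in part 3 can be dropped for time-invariant rules.

## VII. Conclusions

The guarantees of the policy of [1] follow from a threshold property of its decisions and a direct comparison with an arbitrary feasible policy. The source coding region enters only through supermodularity and the option of staying idle. The proof also gives a smaller constant and a bound for every finite horizon.

## Appendix A: Proof of Theorem III.1

Fix $\mathbf u$, $\mathbf z$ and any feasible policy $\pi$, and let $a(t)$ be its action in slot $t$. On every link,

$$w_{n,m}\mu_{n,m}(t)\ge w_{n,m}x_{n,m}(t)\ge(u_n-u_m)x_{n,m}(t)-\delta\mu_{\max}.$$

There are at most $Nl_{\max}$ links. Using (7), (4) and $\widetilde H_n\le H_n$, we obtain

$$J(\mathbf u,\mathbf z;\omega(t),a(t))\le V\sum_nf_n(D_n(t))+\mathbf u\cdot[\mathbf U(t+1)-\mathbf U(t)]+\mathbf z\cdot[\mathbf E(t)-\mathbf E(t+1)]+N\delta M.$$

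The left side has expectation at least $q(\mathbf u,\mathbf z)$, because $\omega(t)$ has the law of $\omega(0)$. Averaging over $t<T$, with $\mathbf U(0)=0$ and $\mathbf E(T)\ge0$, gives

$$q(\mathbf u,\mathbf z)\le V\bar F^\pi(T)+N\delta M+\frac{\mathbf u\cdot\mathbb E[\mathbf U(T)]+\mathbf z\cdot\mathbf E(0)}{T}.$$

By (8), $\mathbb E[\mathbf U(T)]$ is bounded along some sequence $T\to\infty$, and along it the last term vanishes. Since $\limsup_T\bar F^\pi(T)\le F_0^\pi$, we get $q(\mathbf u,\mathbf z)\le VF_0^\pi+N\delta M$. Take the infimum over $\pi$. ∎

## Appendix B: Proof of Theorem V.1

We omit the argument $t$ for quantities in the current slot. The following lemma is proved in Appendix C.

**Lemma B.1.** *In every slot:*

*(a) if $R_n>0$, then $U_n+\alpha_nZ_n\le\gamma V$;*

*(b) if $P_{n,m}>0$, then $Z_n\le\xi W_{n,m}$.*

A link with $\mu_{n,m}>0$ has positive power, by Property 1, and hence positive weight. Thus

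$$\mu_{n,m}>0\quad\Longrightarrow\quad U_n-U_m=W_{n,m}+\delta>\delta. \tag{14}$$

**Parts 1 and 2.** Suppose that all backlogs are at most $\gamma V+R_{\max}$ in slot $t$, as they are for $t=0$.

- If $\mu_{*,n}>0$, then (14) gives $U_n\le\gamma V+R_{\max}-\delta$, and $U_n$ grows by at most $M+R_{\max}=\delta$.
- If $\mu_{*,n}=0$ and $R_n>0$, then (a) gives $U_n\le\gamma V$, and $U_n$ grows by at most $R_{\max}$.
- Otherwise $U_n$ does not grow.

The backlog bound follows by induction, and it implies $W_{n,m}\le\gamma V$.

If sensor $n$ spends energy, the lemma now gives $Z_n\le\gamma V/\alpha_n$ or $Z_n\le\xi\gamma V$. In both cases $Z_n\le\gamma V/\beta_n$, that is, $E_n\ge\alpha_nR_{\max}+P_{\max}$. No slot can consume more than this amount, so $E_n\ge0$ and (5) hold at all times. Finally, $E_n\le\theta_n$ by (12).

**Part 3.** For nonnegative numbers with $Q'\le[Q-x]^++y$, squaring gives

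$$\tfrac12(Q'^2-Q^2)\le\tfrac12(x^2+y^2)+Q(y-x).$$

We apply this to (6) and (12), and sum over $n$ to bound the increment of $L(t)=\frac12\sum_n(U_n(t)^2+Z_n(t)^2)$.

Let $\Sigma=\sum_{\mathcal L}\mu_{n,m}$. Since $\mu_{n,*},\mu_{*,n}\le M$, the quadratic terms of the data queues satisfy

$$\frac12\sum_n\big[\mu_{n,*}^2+(\mu_{*,n}+R_n)^2\big]\le\frac M2\Sigma+\Big(\frac M2+R_{\max}\Big)\Sigma+\frac N2R_{\max}^2=\delta\Sigma+\frac N2R_{\max}^2.$$

By (14), the linear terms due to transmission are

$$\sum_nU_n(\mu_{*,n}-\mu_{n,*})=-\sum_{\mathcal L}(U_n-U_m)\mu_{n,m}=-\sum_{\mathcal L}W_{n,m}\mu_{n,m}-\delta\Sigma.$$

The two terms $\delta\Sigma$ cancel. The quadratic term of deficit $n$ is at most $\frac12[H_{\max}^2+(\alpha_nR_{\max}+P_{\max})^2]$. With $a(t)$ the action of the policy, it follows that

$$L(t+1)-L(t)+V\sum_nf_n(D_n)\le B_0-N\delta M+J(\mathbf U,\mathbf Z;\omega(t),a(t)).$$

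The action $a(t)$ minimizes $J$ (Remark IV.1), and $\omega(t)$ is independent of $(\mathbf U(t),\mathbf Z(t))$. The last term therefore has expectation $\mathbb E[q(\mathbf U(t),\mathbf Z(t))]$, which is at most $VF_0^*+N\delta M$ by Theorem III.1.

Take expectations, sum over $t<T$ and divide by $VT$. Since $L(T)\ge0$ and $L(0)\le\frac12\sum_n\theta_n^2$, part 3 follows. ∎

## Appendix C: Proof of Lemma B.1

(a) Let $\sigma(\mathcal X)\ge0$ be the left side of (1) minus the right side, and call $\mathcal X$ *tight* if $\sigma(\mathcal X)=0$. The intersection of two tight sets is tight, since by (2)

$$0\le\sigma(\mathcal X\cap\mathcal Y)\le\sigma(\mathcal X)+\sigma(\mathcal Y)-\sigma(\mathcal X\cup\mathcal Y)\le0.$$

Suppose that $R_n>0$ and $U_n+\alpha_nZ_n>\gamma V$. Some tight set contains $n$, for otherwise a small decrease of $R_n$ would improve (10). Let $\mathcal X$ be the intersection of all tight sets containing $n$. It is tight, so (3) gives

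$$\sum_{m\in\mathcal X}\big[R_m+\log(D_m/D_{\max})\big]\le0.$$

As $R_n>0$, some $m\in\mathcal X$ has $D_m<D_{\max}$.

Lower $R_n$ by $\varepsilon$ and raise $\log D_m$ by $\varepsilon$. Only sets that contain $n$ but not $m$ lose slack, and none of these is tight. The new decision is therefore admissible for small $\varepsilon>0$. By (9), it changes (10) by at most $\varepsilon(\gamma V-U_n-\alpha_nZ_n)<0$, contradicting optimality.

(b) Switch off link $(n,m)$. In (11) this saves $Z_nP_{n,m}$, loses at most $\xi W_{n,m}P_{n,m}$ by Property 1, and lowers no other term by Property 2. Since $\mathbf P$ is optimal and $P_{n,m}>0$, we must have $Z_n\le\xi W_{n,m}$. ∎
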